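# Trapped one-dimensional Fermi gas with a single impurity: exact correction to the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of $N$ harmonically trapped one-dimensional fermions with a repulsive impurity of equal mass is usually estimated from McGuire's homogeneous formula at the central density. We prove that this estimate is exact at order $N\hbar\omega$ and find the next term, of order $\hbar\omega$, in closed form. The remainder vanishes as $N\to\infty$, uniformly in the coupling. We also obtain all low-lying excitation energies, the density profile of the impurity, and a lower bound on the energy valid for every $N$. The proofs rest on an isometry from the interacting problem to free fermions with one extra orbital.

---

Microtrap experiments can assemble a one-dimensional Fermi sea atom by atom around a repulsive impurity and measure the interaction energy at each step [1]. McGuire solved the uniform version of this problem [2], but in a harmonic trap only the two-body case is solved at general coupling [3]. Astrakharchik and Brouzos [4] inserted the central Fermi momentum into McGuire's formula and found close agreement with diffusion Monte Carlo energies.

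Corrections to this local density approximation (LDA) have since been studied by weak- and strong-coupling perturbation theory with fits in $1/N$ [5], by a strong-coupling ansatz [6], and numerically [7]. As Ref. [7] stresses, the LDA is ambiguous at finite $N$, because the Fermi level can lie anywhere between two oscillator levels. The ambiguity is of order $\hbar\omega$. At general coupling we know of no earlier determination of this term, and of no error bound for the LDA.

In this Letter we give both, for every repulsive coupling. In units $\hbar=m=\omega=1$, with the impurity at $X=x_0$, the Hamiltonian is
$$
H=\frac12\sum_{i=0}^N\left(-\partial_i^2+x_i^2\right)+g\sum_{i=1}^N\delta(x_i-X),\qquad g=2\kappa>0. \tag{1}
$$
It acts on functions antisymmetric in $x_1,\dots,x_N$ and has eigenvalues $E_0\le E_1\le\cdots$. With $k_F=\sqrt{2N}$ and $\gamma_t=\pi g/k_F$, the formula of Ref. [4] is
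$$
E_{\rm AB}=\frac{N^2+1}{2}+\frac{N\gamma_t}{\pi^2}\left[1-\frac{\gamma_t}{4}+\left(\frac{\gamma_t}{2\pi}+\frac{2\pi}{\gamma_t}\right)\arctan\frac{\gamma_t}{2\pi}\right]. \tag{2}
$$
Define
$$
\theta=\arctan\frac{2\pi}{\gamma_t}=\arctan\frac{k_F}{\kappa},\qquad \nu=\frac{2\theta}{\pi},\qquad \omega_*=\sqrt{1-\frac{\sin2\theta}{2\theta}}. \tag{3}
$$
We prove three statements.

**(i) Ground-state energy.** As $N\to\infty$, uniformly in $g>0$,
$$
\boxed{E_0=E_{\rm AB}+\mathcal C+o(1),\qquad \mathcal C=\tfrac12\left[(1-\nu)^2+\omega_*-1\right].} \tag{4}
$$

**(ii) Excitations and size.** For each fixed $p$, uniformly in $g>0$, the gap $E_p-E_0$ differs by $o(1)$ from the corresponding gap of
$$
H_{\rm eff}=-\frac{\omega_*^2}{2\nu}\partial_X^2+\frac{\nu}{2}X^2+|\sigma|. \tag{5}
$$
This operator acts on families $f_\sigma(X)$ indexed by integer partitions $\sigma$ of size $|\sigma|\ge0$. Its excitation energies are $j\omega_*+|\sigma|$, with $j=0,1,\dots$. At fixed $\gamma_t$, the ground-state distribution of $X$ tends to a centered Gaussian of variance $\omega_*/2\nu$.

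**(iii) Bound for every $N$ and $g>0$.** Let $\epsilon_0<\epsilon_1<\cdots$ be the zeros of
$$
G(\epsilon)=2\epsilon-\kappa^2-\kappa w+\frac{2\kappa\epsilon}{w},\qquad w(\epsilon)=\frac{2\,\Gamma(3/4-\epsilon/2)}{\Gamma(1/4-\epsilon/2)}. \tag{6}
$$
Then
$$
E_0\ge\mathcal E\equiv\sum_{n=0}^N\epsilon_n. \tag{7}
$$

***Homogeneous system:*** Bethe states with one impurity can be written as determinants [8,9]. Integration over their spin rapidity $\lambda$ has been used to reduce correlation functions to free-fermion form [10]. We recast these two ideas so that they can be used in a trap.

For real $\lambda$, give the Sobolev space $H^1(\mathbb R)$ the squared norm $\int(|u'-i\lambda u|^2+\kappa^2|u|^2)$. Map it into $\mathfrak h=\mathbb C\oplus L^2(\mathbb R)$ by
$$
J_Xu=\left(\sqrt{2\kappa}\,u(X),\;u'-i\lambda u+\kappa\,{\rm sgn}(x-X)\,u\right). \tag{8}
$$
For a real function $v$, let $v_X$ be multiplication by $v(X)\oplus v(x)$. Integration by parts gives
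$$
\langle J_Xu,v_XJ_Xu\rangle=\int v\left(|u'-i\lambda u|^2+\kappa^2|u|^2\right)-\kappa\int{\rm sgn}(x-X)\,v'|u|^2. \tag{9}
$$
Taking $v=1$ shows that $J_X$ is isometric. It is onto, because the first-order equation for $u$ is damped in both directions away from $X$. Hence $U_X=J_XJ_0^{-1}$ is unitary on $\mathfrak h$.

We write $U^\wedge$ for the product, and $\Sigma(A)$ for the sum, of a one-body operator over all particles. Let $e=(1,0)$ be the extra orbital and $c(\cdot)$ the annihilation operator. Set
$$
B_\lambda(X)=c(e)\,U_X^\wedge,\qquad e_s=U_s^\dagger e,\qquad n_s=c^\dagger(e_s)c(e_s)=B_\lambda(s)^\dagger B_\lambda(s). \tag{10}
$$
The contraction $B_\lambda(X)$ maps $N+1$ fermions in $\mathfrak h$ to $N$ physical fermions. The operator $n_s$ is a projection, whose dependence on $\lambda$ is left implicit.

Let $f$ be an antisymmetric Schwartz function of $N+1$ variables. Then
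$$
\Phi(X)=B_\lambda(X)J_0^\wedge f\;\propto\;\prod_{i=1}^N\left[\partial_i-i\lambda+\kappa\,{\rm sgn}(x_i-X)\right]f(X,x_1,\dots,x_N).
$$
Denote by $f_i$ this expression without its $i$th factor. Near a generic point of $r=x_i-X=0$, it is smooth and odd in $r$. So $\Phi$ is continuous there with value $\partial_rf_i$, and $\partial_r\Phi$ jumps by $2\kappa\,\partial_rf_i=g\Phi$. This is the contact condition. Without the trap we therefore have
$$
HB_\lambda=B_\lambda\Sigma(t_\lambda),\qquad t_\lambda=J_0\left(-\tfrac12\partial^2\right)J_0^{-1}.
$$

Regard a physical state as a function $\Psi(X)$ with values in the $N$-fermion space, integrable and square integrable in $X$. Put $T_\lambda\Psi=\int B_\lambda(X)^\dagger\Psi(X)\,dX$. We claim that
$$
\int\frac{d\lambda}{2\pi}\,\|T_\lambda\Psi\|^2=\|\Psi\|^2. \tag{11}
$$
Moreover, if $\Psi_+$ is supported in $X>s$ and $\Psi_-$ in $X<s$, then
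$$
\int d\lambda\,\langle T_\lambda\Psi_+,n_sT_\lambda\Psi_-\rangle=0. \tag{12}
$$

To prove both claims, take $X>Y$ and $z=\kappa-i\lambda$. By (8),
$$
U_XU_Y^\dagger(\alpha,\phi)=\left(a(X),\,\phi-\sqrt{2\kappa}\,1_{(Y,X)}a\right),\qquad a'=-za+\sqrt{2\kappa}\,\phi,\quad a(Y)=\alpha.
$$
In particular, $|\langle e_X,e_Y\rangle|=e^{-\kappa|X-Y|}$. This map extends to an entire function of $\lambda$, and it changes the squared norm by $-2\,{\rm Im}\,\lambda\int_Y^X|a|^2$. Thus $K(X,Y)=B_\lambda(X)B_\lambda(Y)^\dagger$ extends analytically to a contraction in the upper half-plane.

At $\lambda=iL$, expanding the wedge product gives
$$
K(X,Y)=e^{-z(X-Y)}M^\wedge+c^\dagger(b_Y)M^\wedge c(b_X). \tag{13}
$$
Here $b_y(x)=\sqrt{2\kappa}\,e^{-z|x-y|}1_{(Y,X)}(x)$, and $1-M$ has kernel $2\kappa e^{-z(x-y)}$ on $Y<y<x<X$. We have $\|M\|\le1$, $\|1-M\|\le2\kappa/L$, and $\|b_X\|^2=\|b_Y\|^2\le\kappa/L$.

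The function $Z(\lambda)=\iint_{X>Y}\langle\Psi(X),K(X,Y)\Psi(Y)\rangle$ is bounded and analytic in the upper half-plane. On the real axis, $2\,{\rm Re}\,Z=\|T_\lambda\Psi\|^2$. Poisson's formula gives
$$
\int\frac{d\lambda}{2\pi}\,\frac{L^2}{L^2+\lambda^2}\,\|T_\lambda\Psi\|^2=L\,{\rm Re}\,Z(iL).
$$
As $L\to\infty$, the first term of (13) contributes $\|\Psi\|^2$. The second contributes zero by dominated convergence: $\sqrt L\,b_X$ is bounded and tends weakly to zero, so $c(\sqrt L\,b_X)\Psi(Y)\to0$. This proves (11).

The integrand of (12) equals $\iint\langle\Psi_+(X),K(X,s)K(s,Y)\Psi_-(Y)\rangle$. It is bounded and analytic in the upper half-plane, and integrable on the real axis by (11). Since $\|K(X,Y)\|\le e^{-L(X-Y)}+\kappa/L$, each of the two integrals is $o(L^{-1/2})$ at $\lambda=iL$. Poisson's formula now gives (12).

***Trapped system:*** Subtracting (9) at $0$ from (9) at $X$ yields
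$$
U_X^\dagger v_XU_X=v_0+\int_0^Xv'(s)\,|e_s\rangle\langle e_s|\,ds. \tag{14}
$$
Take $V=x^2/2$ and define $h_\lambda=t_\lambda+V_0$ as a sum of quadratic forms. For $F=J_0^\wedge f$ as above, the full Hamiltonian satisfies
$$
HB_\lambda(X)F=B_\lambda(X)\left[\Sigma(h_\lambda)+\int_0^Xs\,n_s\,ds\right]F. \tag{15}
$$
Such $F$ form a core for $\Sigma(h_\lambda)$, as one sees by cutting off each orbital at large $|x|$ and mollifying $u$.

Let $\Psi$ be a finite combination of eigenfunctions of $H$, so that it decays rapidly. Write $1_s$ for the indicator of $X/s>1$. The adjoint of (15) shows that $T_\lambda\Psi$ is in the domain of $\Sigma(h_\lambda)$, with
$$
T_\lambda H\Psi=\Sigma(h_\lambda)T_\lambda\Psi+\int ds\,|s|\,n_sT_\lambda1_s\Psi.
$$
Pairing with $T_\lambda\Psi$ and using (11), we obtain the exact identity
$$
\begin{aligned}
\langle\Psi,H\Psi\rangle&=\int\frac{d\lambda}{2\pi}\langle T_\lambda\Psi,\Sigma(h_\lambda)T_\lambda\Psi\rangle+\int ds\,|s|\,W_s,\\
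W_s&=\int\frac{d\lambda}{2\pi}\langle T_\lambda\Psi,n_sT_\lambda1_s\Psi\rangle=\int\frac{d\lambda}{2\pi}\|n_sT_\lambda1_s\Psi\|^2\ge0.
\end{aligned} \tag{16}
$$
The last equality follows from (12).

Next we find the spectrum of $h_\lambda$. Its quadratic form at $(\alpha,\phi)=J_0u$ is
$$
\frac12\int_{x\ne0}\left(|\phi'|^2+x^2|\phi|^2\right)+\frac12|\beta|^2,\qquad
\beta=\sqrt{2\kappa}\,u'(0)=\sqrt{\tfrac\kappa2}\,[\phi(0^+)+\phi(0^-)]+i\lambda\alpha. \tag{17}
$$
The form domain is fixed by $\phi(0^+)-\phi(0^-)=\sqrt{2\kappa}\,\alpha$ and does not depend on $\lambda$. The spectrum is discrete and positive.

At an eigenvalue $\epsilon=k^2/2$, the function $\phi$ solves the oscillator equation on each half-line, and $u''(0)=-k^2u(0)$. With $u,u'$ evaluated at zero,
$$
\begin{aligned}
\phi(0^+)&=u'+zu,&\phi'(0^+)&=zu'-k^2u,\\
\phi(0^-)&=u'-\bar zu,&\phi'(0^-)&=-\bar zu'-k^2u.
\end{aligned} \tag{18}
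$$
The decaying parabolic cylinder functions obey $\phi'(0^\pm)=\mp w\,\phi(0^\pm)$. At zeros and poles of $w$, these conditions force $u=u'=0$. Elsewhere they have a nonzero solution, unique up to scale, exactly when ${\rm Re}[(wz-k^2)(\bar z+w)]=0$. This equation is $G(\epsilon)=\lambda^2$.

In terms of the oscillator states $\psi_n$, we have $1/w=\sum_n\psi_n(0)^2/(n+\frac12-\epsilon)$. Hence $-w$, $\epsilon/w$ and $G$ all map the upper half-plane into itself. So $G$ increases between its poles $n+\frac12$, and $G(0)<0$. There is one eigenvalue $\epsilon_0(\lambda)$ in $(0,\frac12)$, and one eigenvalue $\epsilon_n(\lambda)$ in each $(n-\frac12,n+\frac12)$ with $n\ge1$. Each increases with $|\lambda|$. Thus $\Sigma(h_\lambda)\ge\mathcal E$, and (16) proves statement (iii).

***Energy of the auxiliary Fermi sea:*** From here on, estimates are uniform in $\kappa>0$ and in $|\lambda|,|X|,|s|\le R$, for any fixed $R$. Put
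$$
\tau(k)=\frac1\pi\arctan\frac k\kappa,\qquad \xi_\lambda(\epsilon)=1-\tau(k+\lambda)-\tau(k-\lambda).
$$
The first two $\epsilon$ derivatives of $\xi_\lambda$ are $O(\epsilon^{-1})$ and $O(\epsilon^{-2})$.

The reflection and Stirling formulas give $w(\epsilon)=-w(-\epsilon)\tan[\frac\pi2(\epsilon-\frac12)]$ and $w(-\epsilon)=k[1+O(\epsilon^{-2})]$. We can therefore write $w=-k\tan\varphi$ with $\varphi=\frac\pi2(\epsilon-\frac12)+O(\epsilon^{-2})$. Then $G-\lambda^2=2\kappa k(\cot\pi\xi_\lambda-\cot2\varphi)$, so
$$
\epsilon_n(\lambda)=n-\tfrac12+\xi_\lambda(\epsilon_n)+O(n^{-2}). \tag{19}
$$

The errors in (19) could add up to a constant, which we fix with a trace formula of the type in Ref. [11]. An analytic map $P$ of the upper half-plane into itself has the representation
$$
\log P(\zeta)={\rm const}+\frac1\pi\int\left(\frac1{\epsilon-\zeta}-\frac{\epsilon}{1+\epsilon^2}\right)\arg P(\epsilon+i0)\,d\epsilon.
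$$
For $P=G-\lambda^2$ the boundary phase is $\pi\xi$, where $\xi$ is the indicator of $(-\infty,\epsilon_0)\cup\bigcup_{n\ge1}(n-\frac12,\epsilon_n)$. For $P=(k+i\kappa)^2-\lambda^2$ it is $\pi\xi_\lambda$ on the positive axis and $\pi$ on the negative axis.

By (19) and Taylor's theorem,
$$
\int_{n-1/2}^{n+1/2}(\xi-\xi_\lambda)=\xi_\lambda'(n)\left[\xi_\lambda(n)-\tfrac12\right]+O(n^{-2})=\tfrac12\Big[\xi_\lambda^2-\xi_\lambda\Big]_{n-1/2}^{n+1/2}+O(n^{-2}).
$$
Since $\xi_\lambda\to0$ at infinity, the improper integral $\int_0^\infty(\xi-\xi_\lambda)$ converges. The ratio of the two functions $P$ at $\zeta=-L$ is $1+O(L^{-2})$. Hence $\int_0^\infty(\xi-\xi_\lambda)\frac{L}{\epsilon+L}\,d\epsilon\to0$, and the improper integral is zero.

Also, $\sum_{n\le N}\epsilon_n=N^2/2+\int_0^{N+1/2}\xi$. Summing the cell integrals over $n>N$ therefore gives
$$
\sum_{n=0}^N\epsilon_n(\lambda)=\frac{N^2}{2}+I(\lambda)+\frac12\xi_\lambda(N)^2+O(N^{-1}), \tag{20}
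$$
where
$$
I(\lambda)=\int_0^N\xi_\lambda\,d\epsilon=N-\int_{-k_F}^{k_F}k\,\tau(k+\lambda)\,dk.
$$
The function $I$ is even. Direct integration shows that $I(0)$ is the second term of (2). Integration by parts gives
$$
I''(\lambda)=2\tau(k_F)-2k_F\tau'(k_F)+O(N^{-1/2})=\nu\omega_*^2+O(N^{-1/2}).
$$

Let $\Omega_\sigma(\lambda)$ be the Slater determinant of the levels $N-j+\sigma_{j+1}$, $0\le j\le N$, of $h_\lambda$. Denote its energy by $\mathcal E_\sigma(\lambda)$. For fixed $\sigma$, Eqs. (19) and (20) yield
$$
\begin{aligned}
\mathcal E&=E_{\rm AB}+\tfrac12\left[(1-\nu)^2-1\right]+O(N^{-1}),\\
\mathcal E_\sigma(\lambda)&=\mathcal E+|\sigma|+\tfrac12\nu\omega_*^2\lambda^2+o(1).
\end{aligned} \tag{21}
$$
It remains to show that $E_p-\mathcal E-\eta_p\to0$, where $\eta_0\le\eta_1\le\cdots$ are the eigenvalues of $H_{\rm eff}$. By compactness, it suffices to treat sequences $(N,g_N)$ along which $\theta$ has a limit $\theta_\infty\in[0,\pi/2]$.

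***Low-lying states:*** Set $\Theta_\sigma(X)=\nu^{-1/2}B_0(X)\Omega_\sigma(0)$. For fixed partitions, fixed bounded real $\chi$ of compact support, and suitable phases, we show that
$$
\langle\Omega_\sigma(\lambda),n_s\Omega_{\sigma'}(\lambda)\rangle=\nu\,[\delta_{\sigma\sigma'}+o(1)], \tag{22}
$$
$$
\left\|\int\chi(s)(n_s-\nu)\,ds\;\Omega_\sigma(\lambda)\right\|=o(1), \tag{23}
$$
$$
\left\|B_\lambda(X)\Omega_\sigma(\lambda)-\sqrt\nu\,e^{i\nu\lambda X}\Theta_\sigma(X)\right\|=o(1). \tag{24}
$$

For (22), take $\zeta\ge1$. Let $r_h$ and $r_t$ be the expectations in $e_s$ of $(h_\lambda+\zeta)^{-1}$ and $(t_\lambda+\zeta)^{-1}$, and put $y=(t_\lambda+\zeta)^{-1}e_s$. On either side of $s$, the $L^2$ component of $U_sy$ is a multiple of $e^{-\sqrt{2\zeta}|x-s|}$. By (14), $\|V_0y\|\le C\|y\|$. The resolvent identity then gives $|r_h-r_t|\le C\zeta^{-1}\sqrt{r_hr_t}$, so $r_h/r_t=1+O(\zeta^{-1})$.

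The momentum distribution of $J_s^{-1}e$ is a Lorentzian of center $\lambda$ and half-width $\kappa$. The spectral distribution function of $t_\lambda$ in $e_s$ is therefore $1-\xi_\lambda(\epsilon)$. For $q>0$,
$$
\frac{1-\xi_\lambda(Nq)}{\nu}\longrightarrow\frac{\arctan(\sqrt q\tan\theta_\infty)}{\theta_\infty}.
$$
The limit is read as $\sqrt q$ at $\theta_\infty=0$ and as $1$ at $\theta_\infty=\pi/2$. The left side is at most $C(1+\sqrt q)$, so the Stieltjes transforms of these measures converge. Since $r_h/r_t\to1$ for $\zeta\propto N$, the continuity theorem for Stieltjes transforms gives the same limit for $h_\lambda$.

That limit is continuous at $q=1$, with value $1$. Hence the levels below $N+O(1)$ carry weight $\nu[1+o(1)]$, and each level within $O(1)$ of $N$ carries weight $o(\nu)$. This proves (22).

For (23), put $A=\int\chi(s)|e_s\rangle\langle e_s|\,ds$. The variance of $\Sigma(A)$ in a Slater determinant is at most
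$$
{\rm tr}\,A^2=\iint\chi(s)\chi(s')\,e^{-2\kappa|s-s'|}\,ds\,ds'\le C/\kappa.
$$
If $\theta_\infty<\pi/2$, then $\kappa\to\infty$ and (23) follows from (22). If $\theta_\infty=\pi/2$, then $\nu\to1$ and (22) gives $\|(1-n_s)\Omega_\sigma\|\to0$ directly. In both cases the estimate depends on $\chi$ only through bounds on its size and support.

For (24), note that $U_X=e^{i\lambda v_X}\,U_X|_{\lambda=0}\,e^{-i\lambda v_0}$ with $v(x)=x$. By (14),
$$
\partial_\lambda B_\lambda(X)=iB_\lambda(X)\int_0^Xn_s\,ds.
$$
In view of (23), it suffices to show that $\|\partial_\lambda\Omega_\sigma\|\to0$.

For a normalized eigenvector of $h_\lambda$, the oscillator equation implies
$$
|\phi'(0^+)|^2+k^2|\phi(0^+)|^2=2\int_0^\infty x|\phi|^2\le2k.
$$
By (18), $\phi'(0^+)\pm ik\phi(0^+)=(z\pm ik)(u'\pm iku)$. For $k\ge2R$ we have $|z\pm ik|^2\ge\kappa k$, and so $|\beta|^2+k^2|\alpha|^2\le8$. For $k<2R$ we have $|\alpha|\le1$ and $|\beta|\le k$. Thus $|\beta_n|\le C$ and $|\alpha_n|^2\le C/(n+1)$ for all $n$.

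The forms (17) are an analytic family with simple eigenvalues, so first-order perturbation theory applies [12]. The matrix elements of their derivative are bounded by $|\alpha_n\beta_j|+|\alpha_j\beta_n|$. For $j$ occupied and $n$ empty, the location of the roots and (19) give $|\epsilon_n-\epsilon_j|\ge|n-j|/2$ at large $N$. Choosing phases so that $\langle\Omega_\sigma,\partial_\lambda\Omega_\sigma\rangle=0$, we find
$$
\|\partial_\lambda\Omega_\sigma\|^2\le C\sum_{j\ {\rm occupied}}\ \sum_{n\ {\rm empty}}\frac1{[1+\min(j,n)](n-j)^2}=O\!\left(\frac{\log N}{N}\right).
$$
This proves (24).

***Upper bound:*** For smooth real $\chi(X)$ of compact support, the localization formula is
$$
\langle\chi\Phi,(H-\mathcal E)\chi\Phi\rangle={\rm Re}\,\langle\chi^2\Phi,(H-\mathcal E)\Phi\rangle+\tfrac12\|\chi'\Phi\|^2. \tag{25}
$$
By closure from the core, it holds for superpositions $\Phi$ of the states $B_\lambda\Omega_\sigma(\lambda)$, with $H\Phi$ given by (15).

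Suppose $\theta_\infty>0$. Take finitely many functions $f_\sigma$ whose Fourier transforms $\hat f_\sigma(q)=\int e^{-iqX}f_\sigma\,dX$ are smooth and compactly supported. Set
$$
\Phi(X)=\sqrt\nu\sum_\sigma\int\frac{d\lambda}{2\pi}\,\hat f_\sigma(\nu\lambda)\,B_\lambda(X)\Omega_\sigma(\lambda).
$$
By (15), (21), (23) and (24), uniformly on the support of $\chi$,
$$
\Phi=\sum_\sigma f_\sigma\Theta_\sigma+o(1),\qquad (H-\mathcal E)\Phi=\sum_\sigma(H_{\rm eff}f)_\sigma\Theta_\sigma+o(1).
$$
The $\Theta_\sigma(X)$ are asymptotically orthonormal by (22). Insert these expressions into (25), let $N\to\infty$, and then let $\chi\to1$. Such $f$ approximate the eigenfunctions of $H_{\rm eff}$ in energy norm, so the min-max principle gives $E_p\le\mathcal E+\eta_p+o(1)$.

If $\theta_\infty=0$, then $\nu\to0$, $\kappa\to\infty$ and $\eta_p\to0$. Take $\Phi=\Theta_\emptyset$. Wick's theorem and (22) give
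$$
|\langle\Omega_\emptyset,n_Xn_s\Omega_\emptyset\rangle|\le C\nu\left(\nu+e^{-\kappa|X-s|}\right).
$$
The first term on the right of (25) therefore tends to zero. Choosing $p+1$ broad functions $\chi$ with disjoint supports gives $E_p\le\mathcal E+o(1)$. Together with (7), this settles the case $\theta_\infty=0$.

***Lower bound:*** Let $\theta_\infty>0$. In limiting expressions, $\nu$, $\omega_*$ and $H_{\rm eff}$ take their limiting values. Let $\Psi$ be a normalized combination, with fixed coefficients, of the first $p+1$ eigenfunctions. Put $a_\sigma(\lambda)=\langle\Omega_\sigma(\lambda),T_\lambda\Psi\rangle$. By (16) and the upper bound,
$$
\langle\Psi,H\Psi\rangle-\mathcal E=\sum_\sigma\int\frac{d\lambda}{2\pi}\,[\mathcal E_\sigma(\lambda)-\mathcal E]\,|a_\sigma|^2+\int ds\,|s|\,W_s\le C. \tag{26}
$$
Every term is nonnegative.

The energy $\mathcal E_\sigma(\lambda)$ increases with $|\lambda|$ and with each part of $\sigma$. For integer $R$, Eq. (21) therefore gives
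$$
\mathcal E_\sigma(\lambda)-\mathcal E\ge\min\left(R,\tfrac12\nu\omega_*^2R^2\right)-o(1)\qquad\text{if }|\sigma|\ge R\text{ or }|\lambda|\ge R.
$$
The weight of $a$ in this region vanishes as $N\to\infty$ and then $R\to\infty$. Consequently, (23) also holds with $T_\lambda\Psi$ in place of $\Omega_\sigma(\lambda)$, in the norm of $L^2(d\lambda)$.

Divide $[-R,0]$ and $[0,R]$ into intervals $D_j$ of length $\delta$. In the first expression for $W_s$ in (16), replace $1_s$ on each $D_j$ by its value at the midpoint. By (11), this changes $\int_{-R}^R|s|W_s\,ds$ by at most
$$
R\delta\sum_j\|1_{X\in D_j}\Psi\|\le R\sqrt{2R\delta}.
$$
On each interval, (23) now allows $n_s$ to be replaced by $\nu$. Using (11) again, and taking $N\to\infty$ before $\delta\to0$, we obtain
$$
\int ds\,|s|\,W_s\ge\frac\nu2\int\min(X^2,R^2)\,\|\Psi(X)\|^2\,dX-o(1). \tag{27}
$$
By (26), no weight escapes to large $|X|$ either.

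Pass to a subsequence along which each function $\langle\Theta_\sigma(X),\Psi(X)\rangle$ has a weak $L^2$ limit $f_\sigma$. For $\Psi$ cut off to $|X|\le R$, Eq. (24) shows that $a_\sigma(\lambda)$ tends to $\sqrt\nu\int_{-R}^Re^{-i\nu\lambda X}f_\sigma\,dX$, pointwise and boundedly. By (11), the cutoff changes $a$ by $\|1_{|X|>R}\Psi\|$ in norm. The tails in $X$, $\lambda$ and $\sigma$ are all controlled, so
$$
a_\sigma(\lambda)\to\sqrt\nu\,\hat f_\sigma(\nu\lambda)\quad\text{in norm},\qquad\sum_\sigma\|f_\sigma\|^2=1.
$$

Bessel's inequality and (22) give $\int_D\sum_\sigma|f_\sigma|^2\le\liminf\int_D\|\Psi(X)\|^2$ for every bounded measurable set $D$. Both densities have total mass one, so the distribution of $X$ converges to $\sum_\sigma|f_\sigma|^2$. Equations (21), (26) and (27), with Fatou's lemma, now yield
$$
\liminf\left(\langle\Psi,H\Psi\rangle-\mathcal E\right)\ge\langle f,H_{\rm eff}f\rangle.
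$$

On a subsequence common to the $p+1$ eigenfunctions, the map from the coefficients of $\Psi$ to $f$ is linear and isometric. The min-max principle gives $E_p\ge\mathcal E+\eta_p-o(1)$. For $p=0$, the limit $f$ must be the Gaussian ground state of $H_{\rm eff}$. Since $\eta_0=\omega_*/2$, Eq. (21) completes the proof of (i) and (ii).

***Accuracy, size and modes:*** Two effects compete in $\mathcal C$. The impurity displaces $1-\nu$ majority atoms, and placing them at the Fermi level of the trap costs an additional $(1-\nu)^2/2$. At the same time, its zero-point energy drops from $1/2$ to $\omega_*/2$. At $\gamma_t=2\pi$ these contributions are $+0.125$ and $-0.199$. Their partial cancellation helps explain the accuracy found in Ref. [4].

The correction is negative at every finite repulsion. With $d=1-\nu$, Euler's product gives
$$
1-\omega_*^2=d\prod_{n\ge1}\left[1+\frac{d(1-d)}{n(n+1)}\right]\ge d(1+d-d^2)>1-(1-d^2)^2,
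$$
so $\omega_*<1-d^2$. At fixed $\gamma_t$, Eq. (2) thus overestimates the energy by an amount that does not vanish as $N\to\infty$.

The expansions at weak and strong coupling are
$$
\mathcal C=-\frac{\gamma_t}{4\pi^2}+\frac{3\gamma_t^2}{16\pi^4}+\cdots,\qquad
\mathcal C=-\frac{4-\pi\sqrt{2/3}}{\gamma_t}+\frac{8}{\gamma_t^2}+\cdots.
$$
As an independent check, we compare them with the $1/N$ terms of the perturbative coefficients in Ref. [5].

| Order | Eq. (4) | Ref. [5] |
|---|---|---|
| $\gamma_t$ | $-1/(4\pi^2)$ | $-1/(4\pi^2)$, from the exact first-order shift |
| $\gamma_t^2$ | $0.001925$ | $0.001959$, fit to $N\le80$ |
| $\gamma_t^{-1}$ | $-1.435$ | $-1.407$, fit to $N\le9$ |
| $\gamma_t^{-2}$ | $8$ | $7.07$, fit to $N\le3$ |

The mass $\nu/\omega_*^2$ in (5) is McGuire's effective mass [2]. An oscillator of this kind is the usual phenomenological description of a trapped polaron [13], and here it is derived from (1). The limiting variance of the impurity position equals $1/2$ at weak coupling and tends to $\pi/(2\sqrt6)\approx0.64$ as $\gamma_t\to\infty$. This agrees with the slightly broadened Gaussian of the ansatz in Ref. [6].

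The dipole and breathing frequencies of the polaron are $\omega_*$ and $2\omega_*$. Both vanish at strong repulsion, where $\omega_*\simeq2\pi\sqrt{2/3}/\gamma_t$. They are distinct from the sum-rule frequency near $2$ obtained in Ref. [4], which describes the majority cloud.

In conclusion, we have determined the ground-state energy and the low-lying spectrum of the trapped impurity problem up to an error that vanishes in units of $\hbar\omega$, uniformly over all repulsive couplings. We have also given a lower bound for every particle number. The proof gives no rate for the remainder in (4). It does not cover attraction, for which the map (8) is not unitary and the dimer states need a separate treatment.

**References**

[1] A. N. Wenz, G. Zürn, S. Murmann, I. Brouzos, T. Lompe, and S. Jochim, Science **342**, 457 (2013).

[2] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).

[3] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

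[4] G. E. Astrakharchik and I. Brouzos, Phys. Rev. A **88**, 021602(R) (2013), arXiv:1303.7007.

[5] S. E. Gharashi, X. Y. Yin, Y. Yan, and D. Blume, Phys. Rev. A **91**, 013620 (2015), arXiv:1501.04369.

[6] J. Levinsen, P. Massignan, G. M. Bruun, and M. M. Parish, Sci. Adv. **1**, e1500197 (2015).

[7] N. J. S. Loft, L. B. Kristensen, A. E. Thomsen, and N. T. Zinner, J. Phys. B **49**, 125305 (2016), arXiv:1508.05917.

[8] D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990).

[9] H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993); C. Recher and H. Kohler, J. Stat. Phys. **147**, 542 (2012).

[10] O. Gamayun, A. G. Pronko, and M. B. Zvonarev, Nucl. Phys. B **892**, 83 (2015); arXiv:1511.05922.

[11] F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996).

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII, §4.

[13] C. Lobo, A. Recati, S. Giorgini, and S. Stringari, Phys. Rev. Lett. **97**, 200403 (2006).
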